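# On the Space Cost of Dropping Dual Variables in Polynomial Calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polynomial calculus (PC) is usually extended with a dual variable for each negative literal. The extended system, PCR, simulates resolution in both size and space, and dual variables are known to be necessary for the simulation in size. This paper shows that they are also necessary for the simulation in space, and that changing the representation of truth values does not replace them. The paper constructs 11-CNF formulas with $O(n)$ clauses that have resolution refutations of linear length and constant space, but whose PC space is $\Theta(n/\log n)$. The bound holds over every field for both $\{0,1\}$ encodings, and over every field of characteristic other than 2 for the Fourier encoding $\{+1,-1\}$. With clauses of width $O(\log\log n)$, the lower bound holds even if the encoding is chosen separately for each variable. As a consequence, the Boolean and Fourier bases are incomparable with respect to space.

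## 1 Introduction

Polynomial calculus [7] models the refutation of CNF formulas by Gröbner basis computations. The memory used by such a computation is measured by *monomial space*, the number of monomials stored at any one time [1]. Since a single clause can expand into exponentially many monomials, it is customary to give the two literals of each variable separate formal variables. The resulting system, PCR, simulates resolution with a constant overhead in space [1].

Dual variables can reduce proof size exponentially [9]. For wide clauses they trivially reduce space too, because PC may be unable to store an axiom. For bounded width the situation is less clear, since PC then obeys the same linear worst-case space bound as resolution and PCR [13]. To the best of our knowledge, it has remained open whether PC can need substantially more space than PCR, or than resolution, on formulas of bounded width.

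A satisfactory answer should not depend on how truth is represented. PC may encode *true* by 0 or by 1. It may also use the values $\pm1$, where negation is only a change of sign and one monomial stores the parity of any set of variables.

This paper answers the question for all three encodings with a single family of formulas. The formulas have $O(n)$ clauses of constant width. They are refuted by resolution in space 4, and they require PC space $\Omega(n/\log n)$. A variant of width $O(\log\log n)$ remains equally hard for every mixture of the three encodings. The lower bounds use only the soundness of inferences, so they also apply to semantic refutations.

Most of the work concerns the $\pm1$ encoding. The paper shows that, on suitable Horn formulas, a memory of $s$ arbitrary parities can be replaced by $O(s)$ black and white pebbles, however long the refutation is.

Section 2 fixes notation and reviews earlier work. Section 3 defines the formulas and gives the upper bounds. Section 4 bounds the pebbling price in terms of PC space. Section 5 derives the separations, and Section 6 concludes.

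## 2 Preliminaries

We write $[L]=\{1,\dots,L\}$, and $\langle\cdot\rangle$ for linear span. The width of a clause is its number of literals. We use the following theorem of Edmonds [10]: a finite family of vectors can be partitioned into $c$ linearly independent subfamilies if every subfamily $B$ has rank at least $|B|/c$.

### 2.1 Encodings, Polynomial Calculus & Space

**Encodings.** Fix a field. An *encoding* associates with each Boolean variable $x\in\{0,1\}$ a formal variable $X$, with one of the meanings
$$X=x,\qquad X=1-x,\qquad X=1-2x.$$
The first two choices are *Boolean*. The third is *Fourier*, and is allowed only in characteristic other than 2. An encoding is *uniform* if it makes the same choice for all variables.

A literal is translated into the affine polynomial that is 0 when the literal is true and 1 when it is false. A clause is translated into the product of the translations of its literals.

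**Refutations.** A PC refutation of a CNF formula $\mathcal F$ is a sequence $M_0,\dots,M_L$ of sets of polynomials, with $M_0=\emptyset$ and $1\in M_L$. Each step does one of the following:

- it downloads the translation of a clause of $\mathcal F$;
- it adds the axiom $X^2-X$ or $X^2-1$, according to the encoding of $X$;
- it adds a linear combination of two stored polynomials, or the product of a stored polynomial and a variable;
- it erases a polynomial.

The *space* is the largest number of monomials in any $M_t$. Our upper bounds count repetitions, while our lower bounds hold even if only distinct monomials are counted. The lower bounds use just one property of the rules.

> **Soundness.** A Boolean assignment that satisfies $M_{t-1}$, and also the clause downloaded at step $t$ if there is one, satisfies $M_t$.

PCR has both Boolean variables $X=x$ and $\bar X=1-x$, together with the axiom $X+\bar X-1$. A dual variable adds nothing in the Fourier encoding, where it would equal $-X$. The space of a resolution refutation is the largest number of clauses stored at one time. A resolution refutation of constant space gives a PCR refutation of constant space [1].

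### 2.2 Pebbling

Throughout, $G$ is a directed acyclic graph with vertex set $V$, in-degree at most 2, and a unique sink $z$. The *black-white pebble game* [8] has two rules.

- A black pebble may be placed on a vertex whose predecessors are all pebbled, and may be removed at any time.
- A white pebble may be placed at any time, and may be removed from a vertex whose predecessors are all pebbled.

Let $\mathrm{BW}(G)$ be the least number of pebbles needed for a play that starts and ends with the empty graph and pebbles $z$ at some point. Requiring the play to end with a black pebble on $z$ changes this number by at most one.

Every such graph with $n$ vertices can be pebbled with $O(n/\log n)$ black pebbles [16]. Conversely, there are such graphs $G_n$ with $\Theta(n)$ vertices and $\mathrm{BW}(G_n)=\Omega(n/\log n)$ [15].

### 2.3 Related Work

The closest earlier results concern size. De Rezende, Lauria, Nordström and Sokolov [9] separated PC from PCR exponentially, using formulas that are easy for resolution. Sokolov [18] proved size lower bounds over the Fourier basis, and Mouli [17] showed that the Boolean and Fourier bases are incomparable in size.

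Lower bounds on monomial space appear in [1,5,12,13,14]. For bounded-width formulas these bounds hold for PCR, and hence for resolution, so they do not give the separation sought here.

Ben-Sasson [3] showed that pebbling formulas have resolution refutations of constant space, although the number of variables in memory is bounded below by the black-white pebbling price. Lemmas 1 and 3 below adapt his two arguments. Substitution turns such bounds into bounds on clauses and monomials [2,4], but the substituted formulas also require large space in resolution.

The idea of absorbing parity constraints in the spare variables of a block comes from work on parity decision trees [6] and on resolution over parities [11]. The rank conditions of Section 4 are related to the closure used in [11]. The usual gadgets leave spare variables for both of their values. The blocks used here must remain easy for resolution, and one of their two values leaves no freedom at all.

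## 3 From Pebbling to Guarded Horn Formulas

Fix $G$ and an integer $k\ge1$. Each vertex $v$ has a *block* of variables $x_{v,1},\dots,x_{v,k}$. Let $w^1,\dots,w^q$, with $q=2^k$, list the words of $\{0,1\}^k$, called *patterns*. Let $\ell^j_{v,i}$ be the literal stating that $x_{v,i}=w^j_i$. When it is true, we say that the variable *matches* pattern $j$.

The formula $\mathcal F(G,k)$ has additional *guard* variables $g_1,\dots,g_{q+1}$. It contains the unit clauses $(g_1)$ and $(\neg g_{q+1})$. For each $j\in[q]$, it also contains
$$\neg g_j\lor g_{j+1}\lor\bigvee_{u\to v}\ \bigvee_{i'\in[k]}\neg\ell^j_{u,i'}\ \lor\ \ell^j_{v,i}\qquad(v\in V,\ i\in[k]),\tag{1}$$
$$\neg g_j\lor g_{j+1}\lor\bigvee_{i\in[k]}\neg\ell^j_{z,i}.\tag{2}$$
Without the guards, the clauses for pattern $j$ are Horn in the literals $\ell^j_{v,i}$. They state that a block matches whenever the blocks of its predecessors do, and that the block of the sink does not match. The formula has $2^k(k|V|+1)+2$ clauses, each of width at most $2k+3$.

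*Example 1.* Let $G$ be the edge $u\to z$, and let $k=1$, $w^1=1$, $w^2=0$. Setting $g_2=0$ selects $(x_u)\land(\neg x_u\lor x_z)\land(\neg x_z)$. Setting $g_2=1$ selects the same clauses with all literals negated.

**Lemma 1.** *$\mathcal F(G,k)$ has a resolution refutation of space at most 4, whose length is linear in the number of clauses.*

*Proof.* Suppose that $(g_j)$ is stored, and download (2). Visit the vertices in reverse topological order. At vertex $v$, resolve away each literal $\neg\ell^j_{v,i}$ of the current clause by means of (1). This introduces only literals of vertices not yet visited, so the process ends with $(\neg g_j\lor g_{j+1})$. Resolving with $(g_j)$ gives $(g_{j+1})$.

At any time, the memory holds at most $(g_j)$, the current clause, one axiom and one resolvent. Start from $(g_1)$ and finish with $(\neg g_{q+1})$. Each axiom is used at most once. ∎

**Lemma 2.** *For fixed $k$ and $|V|=n$, the formula $\mathcal F(G,k)$ has a PC refutation of space $O(n/\log n)$ under every encoding.*

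*Proof.* For each $j$ in turn, follow a black pebbling of $G$ with $O(n/\log n)$ pebbles. For every pebbled vertex $v$, store the translations of the $k$ clauses $(\neg g_j\lor g_{j+1}\lor\ell^j_{v,i})$. Placing a pebble is a valid inference on $O(1)$ variables. So is deriving $(g_{j+1})$ from $(g_j)$ and (2) once $z$ is pebbled. By the implicational completeness of PC, each such inference takes $O(1)$ additional space. ∎

The lower bound extracts a pebbling from a refutation with $L$ steps. It uses the following description of a pebbling.

**Definition 1.** A *cell* is a pair $(v,t)\in V\times[L]$. A *plan* is a sequence $H_0,\dots,H_L$ of sets of vertices with $H_0=H_L=\emptyset$. Its *cost* is $\max_\tau|H_\tau|$. Two cells $(v,t)$ and $(v,t')$, with $t\le t'$, are *linked* by the plan if $v\in H_\tau$ for all $t\le\tau<t'$.

Being linked is an equivalence relation. Each class consists of consecutive cells of one vertex.

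**Lemma 3.** *Consider a plan of cost $h$ and a set $R$ of cells such that:*

1. *$R$ has at most one cell at each time $t$;*
2. *if $(v,t)\in R$ and $u\to v$, then $(u,t)$ is linked to a cell of $R$;*
3. *$R$ contains a cell of $z$.*

*Then $\mathrm{BW}(G)\le2h+1$.*

*Proof.* Call a class *active* if it meets $R$. For $t=1,\dots,L$, play as follows.

First, place a white pebble on the vertex of every active class that starts at time $t$. Next, if $(v,t)\in R$ and $v$ has a white pebble, replace it by a black one. This is legal by condition 2. Finally, remove the pebbles of the active classes that end at time $t$. These pebbles are black, because each such class has already met $R$.

The play pebbles $z$ and ends with the empty graph. A vertex pebbled in round $t$ either lies in $H_{t-1}\cup H_t$, or is the vertex of the unique cell of $R$ at time $t$. ∎

## 4 Small PC Space Yields Cheap Pebblings

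This section proves that PC space bounds the pebbling price. The proof builds one assignment for each step of a refutation, so that consecutive assignments agree on all stored monomials. Blocks will match the selected pattern only where this can be paid for with pebbles. The main difficulty is shown by the next example.

*Example 2.* In the Fourier encoding, a refutation can derive the values of many variables, one after another, and store only their product. Later it can derive all but one of these values again, and recover the remaining one. Thus one monomial can act as a pebble on a vertex that is chosen long after the monomial was stored.

Sections 4.1 and 4.2 treat parities in an abstract setting. Section 4.3 applies the result to PC.

### 4.1 A Constant Bound on the Number of Trajectories

All vector spaces in Sections 4.1 and 4.2 are over $\mathbb F_2$. Fix a set $U$ of vertices. Fix spaces $E_0,\dots,E_L$ of dimension at most $r$, with $E_0=E_L=0$, and linear maps $\lambda_\tau:\mathbb F_2^U\to E_\tau$. We write $\lambda_\tau(v)$ for the image of the unit vector of $v$. The map $\lambda_\tau$ will list the parities stored after step $\tau$.

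A *trajectory* is a vector $y=(y_1,\dots,y_L)\in\mathbb F_2^{U\times[L]}$. Define
$$\sigma(y)=\sum_{\tau=1}^{L-1}\lambda_\tau(y_\tau+y_{\tau+1})\ \in\ E_0\oplus\dots\oplus E_L.$$
Thus $\sigma(y)=0$ means that $y_\tau$ and $y_{\tau+1}$ agree on $\lambda_\tau$ for every $\tau$.

For $0\le a<b\le L$, the *interval* $I(v,a,b)$ is the indicator vector of the cells $(v,t)$ with $a<t\le b$. It satisfies
$$\sigma(I(v,a,b))=\lambda_a(v)+\lambda_b(v).\tag{3}$$

The *support* of a space $S$ of trajectories is the set of cells at which some member of $S$ is nonzero. The space is *graded* if $S=\bigoplus_{v\in U}S_v$, where $S_v$ is supported on the cells of $v$. Sums and intersections of graded spaces are graded. An *interval space* is a space spanned by intervals, which may overlap. Every interval space is graded.

**Definition 2.** Let $\Psi(S)=\dim S-2\dim\sigma(S)$. A graded space $S$ is *robust* if $\Psi(S')\le\Psi(S)$ for every graded subspace $S'\subseteq S$.

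**Lemma 4.** *If $S$ is robust and $A$ is graded, then $\Psi(A+S)\ge\Psi(A)$. Moreover, the sum of two robust spaces is robust.*

*Proof.* We have $\sigma(A+S)=\sigma(A)+\sigma(S)$ and $\sigma(A\cap S)\subseteq\sigma(A)\cap\sigma(S)$. Hence
$$\Psi(A+S)\ge\Psi(A)+\Psi(S)-\Psi(A\cap S)\ge\Psi(A).$$
If $S$ and $S'$ are robust and $A\subseteq S+S'$ is graded, it follows that
$$\Psi(A)\le\Psi(A+S)\le\Psi(A+S+S')=\Psi(S+S').\qquad∎$$

**Lemma 5.** *Let $S$ be a robust interval space. There are four trajectories in $S\cap\ker\sigma$ such that, at every cell in the support of $S$, at least one of them is nonzero.*

*Proof.* Evaluation at a cell of the support is a nonzero linear functional on $S$. Let $\Phi$ be the set of these functionals, where cells that give the same functional contribute one element.

We first show that every $B\subseteq\Phi$ has rank at least $|B|/2$ on $S$. Since $S$ is graded, it suffices to consider functionals of a single vertex $v$. Represent them by times $t_1<\dots<t_m$, and put $t_0=0$.

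The functionals are distinct and nonzero. So for each $i\in[m]$, some interval of $v$ in $S$ contains exactly one of $t_{i-1}$ and $t_i$. Among the chosen times, either $t_i$ is the first that this interval contains, or $t_{i-1}$ is the last. One of the two cases occurs for at least $m/2$ indices. The corresponding intervals have distinct first times, or distinct last times, so their restrictions to $\{t_1,\dots,t_m\}$ are independent. This proves the rank bound.

Now let $S'$ be the subspace of $S$ on which all functionals of $B$ vanish. It is graded, and $\dim S-\dim S'\ge|B|/2$. The rank of $B$ on $S\cap\ker\sigma$ is
$$\dim(S\cap\ker\sigma)-\dim(S'\cap\ker\sigma)=(\dim S-\dim S')-(\dim\sigma(S)-\dim\sigma(S')).$$
By robustness, this is at least $(\dim S-\dim S')/2\ge|B|/4$.

By Edmonds' theorem, $\Phi$ splits into four sets that are independent on $S\cap\ker\sigma$. For each set, choose a vector of $S\cap\ker\sigma$ on which all its functionals equal 1. ∎

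### 4.2 A Linear Bound on the Cost of Plans

Given a set $R$ of cells, the next step is to find a robust space that avoids $R$ and covers every other cell, except for cells that can be cheaply linked to $R$.

**Lemma 6.** *For every $R\subseteq U\times[L]$, there are a robust interval space $Q$ and a plan of cost at most $8r$ such that:*

1. *the support of $Q$ is disjoint from $R$;*
2. *every cell of $U\times[L]$ outside the support of $Q$ is linked to a cell of $R$.*

*Proof.* The construction is a sweep through time. Initially $Q_0=0$, $O_0=\emptyset$, and $a_v=0$ for all $v\in U$. In round $t=1,\dots,L$, the *current interval* of $v$ is $J_v=I(v,a_v,t)$. The round has four steps.

1. *Anchor.* Let $A_t=\{v:(v,t)\in R\}$.
2. *Accept.* Choose $C_t\subseteq U\setminus A_t$ to maximize $\Psi(Q_t)$, where $Q_t=Q_{t-1}+\langle J_v:v\in C_t\rangle$. Let $P_t=U\setminus(A_t\cup C_t)$.
3. *Discard.* For $B\subseteq P_t$, let $\rho(B)$ be the rank of the vectors $\sigma(J_v)$, $v\in B$, modulo $\sigma(Q_t)+E_t$. Choose $O_t\subseteq P_t$ to maximize $|O_t|/4-\rho(O_t)$. Let $D_t=P_t\setminus O_t$.
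4. *Restart.* Set $a_v=t$ for every $v\notin O_t$.

A vertex is *reset* in round $t$ if it lies in $A_t$ (an anchor) or in $D_t$ (a discard). Acceptance is not a reset. Put $Q=Q_L$. An interval that reaches a cell of $R$ is never accepted, so property 1 holds.

**Robustness.** The space $Q_0$ is robust. Assume that $Q_{t-1}$ is robust, and let $A\subseteq Q_t$ be graded. Round $t$ adds at most one dimension per vertex. Hence the graded space $A+Q_{t-1}$ equals $Q_{t-1}+\langle J_v:v\in C'\rangle$ for some $C'\subseteq C_t$. By Lemma 4 and the choice of $C_t$,
$$\Psi(A)\le\Psi(A+Q_{t-1})\le\Psi(Q_t).$$
So $Q_t$ is robust.

**Few intervals stay open.** The intervals $J_v$, $v\in O_t$, are disjoint from each other and from all accepted intervals. They are therefore independent modulo $Q_t$. By the choice of $C_t$, adding them to $Q_t$ does not increase $\Psi$. So their images under $\sigma$ have rank at least $|O_t|/2$ modulo $\sigma(Q_t)$.

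Comparing $O_t$ with the empty set in step 3 gives $\rho(O_t)\le|O_t|/4$. Hence
$$|O_t|/2\le\rho(O_t)+\dim E_t\le|O_t|/4+\dim E_t,$$
that is,
$$|O_t|\le4\dim E_t.\tag{4}$$
In particular, $O_L=\emptyset$.

**Few vertices await a discard.** For $0\le\tau\le L$, let $N_\tau$ consist of the vertices $v\notin O_\tau$ whose first reset after round $\tau$ exists and is a discard. We claim that
$$|N_\tau|\le4\dim E_\tau.\tag{5}$$

Fix $\tau$. For $v\in N_\tau$, let $d(v)>\tau$ be the round of that discard. For each $t>\tau$, using the current intervals of round $t$, define
$$Z_t=\sigma(Q_t)+E_t+\langle\sigma(J_u):u\in O_t\rangle.$$

Let $v\in N_\tau$ and $\tau<t\le d(v)$. After round $\tau$ we had $a_v=\tau$, and $v$ is not reset strictly between rounds $\tau$ and $t$. So $I(v,\tau,t)$ is the sum of $J_v$ and some previously accepted intervals. By (3),
$$\lambda_\tau(v)\equiv\sigma(J_v)\pmod{Z_t}.\tag{6}$$
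If $t<d(v)$, then $v\in C_t\cup O_t$, and so $\lambda_\tau(v)\in Z_t$.

Now consider $D'=\{v\in N_\tau:d(v)=t\}\subseteq D_t$. The choice of $O_t$ gives
$$\rho(O_t\cup D')-\rho(O_t)\ge|D'|/4.$$
By (6), the vectors $\lambda_\tau(v)$, $v\in D'$, have rank at least $|D'|/4$ modulo $Z_t$. Since $Z_t$ contains every $\lambda_\tau(u)$ with $u\in N_\tau$ and $d(u)>t$, they also have at least this rank modulo the span of those vectors.

Summing over $t$ shows that the vectors $\lambda_\tau(v)$, $v\in N_\tau$, have rank at least $|N_\tau|/4$. They all lie in $E_\tau$, which proves (5). In particular $N_0=\emptyset$, so the first reset of any vertex is an anchor.

**The plan.** Let $H_\tau=O_\tau\cup N_\tau$. By (4) and (5), this is a plan of cost at most $8r$.

Let $(v,t)$ lie outside the support of $Q$. Since $O_L=\emptyset$, the interval containing this cell was ended by a reset in some round $t'\ge t$. We prove property 2 by induction on $t'$.

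If the reset is an anchor, then $(v,t')\in R$. Also $v\in O_\tau$ for $t\le\tau<t'$, so the two cells are linked.

If the reset is a discard, then $v$ has an earlier reset. Let $t''$ be the round of the last reset of $v$ before $t'$, and note that $t''<t$. For every $\tau$ with $t''\le\tau<t'$, the first reset of $v$ after round $\tau$ is this discard, so $v\in O_\tau\cup N_\tau$. Hence $(v,t)$ is linked to $(v,t'')$. The latter cell lies in an interval ended by the reset in round $t''$, and the induction hypothesis applies to it. ∎

The outcome of the sweep need not depend monotonically on $R$. Closure under sums repairs this, and the three lemmas combine as follows.

**Proposition 1.** *There is a map $R\mapsto\mathrm{cl}(R)$ on subsets of $U\times[L]$ such that:*

1. *$R\subseteq\mathrm{cl}(R)$, and $R\subseteq R'$ implies $\mathrm{cl}(R)\subseteq\mathrm{cl}(R')$;*
2. *some plan of cost at most $8r$ links every cell of $\mathrm{cl}(R)$ to a cell of $R$;*
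3. *$\mathrm{cl}(R)$ is the set of common zeros of four trajectories in $\ker\sigma$.*

*Proof.* Let $S(R)$ be the sum of all robust interval spaces whose support avoids $R$. Let $\mathrm{cl}(R)$ be the complement of its support. Property 1 is immediate. The space $S(R)$ contains the space $Q$ of Lemma 6, which gives property 2. By Lemma 4, $S(R)$ is a robust interval space, so Lemma 5 gives property 3. ∎

### 4.3 A Linear Bound on the Pebbling Price

It remains to combine Proposition 1 with the Horn clauses and with the variables in a Boolean encoding. The latter are simpler, since a single variable with value 0 fixes an entire monomial.

**Theorem 1.** *Let $k\ge4$. If $\mathcal F(G,k)$ has a PC refutation of space $s$, over any field and under any encoding, then*
$$\mathrm{BW}(G)\le66s+1+16|V|/2^k.$$
*If the encoding is uniform, then $\mathrm{BW}(G)\le66s+1$.*

*Proof.* Let $M_0,\dots,M_L$ be the refutation.

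**Choosing a pattern.** Each pattern $j$ partitions the vertices into three sets.

- $V_0$ consists of the vertices whose block has a variable that is in a Boolean encoding and has field value 0 when it matches. Select one such variable in each of these blocks.
- $U$ consists of the remaining vertices whose block has at least four variables in the Fourier encoding. Select four of them, and number them from 1 to 4.
- $V_*$ consists of all other vertices.

If $v\in V_*$, then at least $k-3$ variables of its block are in a Boolean encoding, and each of them has field value 1 when it matches. This determines at least $k-3$ bits of the pattern. So each vertex lies in $V_*$ for at most 8 patterns, and we can fix $j$ with
$$|V_*|\le8|V|/2^k.$$
For a uniform encoding, one of the two constant patterns gives $V_*=\emptyset$, and we fix that pattern instead.

**The stored parities.** Let $0<\tau<L$. For each monomial $m$ of $M_\tau$ and each $i\in[4]$, take the linear form on $\mathbb F_2^U$ that sums the coordinates of those vertices whose $i$-th selected variable has odd exponent in $m$. Let $\lambda_\tau$ list these forms. Then Proposition 1 applies with $r=4s$.

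**Propagation.** We grow a set $R$ of cells and sets $B_1,\dots,B_{L-1}\subseteq V_0$. All are initially empty, and $B_0=B_L=\emptyset$. These data determine a set $T$ of cells, consisting of:

- the cells of vertices in $V_0$ that the plan $(B_\tau)$ links to a cell of $R$;
- the cells of $\mathrm{cl}(R\cap(U\times[L]))$;
- all cells of those vertices in $V_*$ that have a cell in $R$.

The set $T$ contains $R$, and it can only grow when $R$ or the sets $B_\tau$ grow. Apply the following rules until neither changes anything.

(a) Suppose that step $t$ downloads a clause (1) for pattern $j$ and vertex $v$, and that $(u,t)\in T$ for all $u\to v$. Add $(v,t)$ to $R$.

(b) Suppose that $0<\tau<L$, and that a monomial $m$ of $M_\tau$ contains no selected variable of a vertex in $B_\tau$. Suppose also that $m$ contains the selected variable of some $v\in V_0$ with $(v,\tau)\in T$ or $(v,\tau+1)\in T$. Add one such $v$ to $B_\tau$.

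Each monomial triggers rule (b) at most once for a given $\tau$, so $|B_\tau|\le s$. Moreover, if $v\in B_\tau$, then both $(v,\tau)$ and $(v,\tau+1)$ lie in $T$.

For the final sets, form a plan by taking, at each $0<\tau<L$, the union of $B_\tau$, of $V_*$, and of the set supplied by Proposition 1. This plan links every cell of $T$ to a cell of $R$. Its cost is at most
$$h=s+|V_*|+8r=33s+|V_*|.$$
By rule (a) and the monotonicity of $T$, conditions 1 and 2 of Lemma 3 hold. If $R$ contains a cell of $z$, that lemma gives $\mathrm{BW}(G)\le66s+2|V_*|+1$, as required.

Assume, for a contradiction, that $R$ contains no cell of $z$. Then neither does $T$.

**The assignments.** Let $y^1,\dots,y^4\in\ker\sigma$ be the trajectories that Proposition 1 gives for $R\cap(U\times[L])$. For $t\in[L]$, define a Boolean assignment $\alpha_t$ as follows.

- The guards $g_1,\dots,g_j$ are true, and the other guards are false.
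- For $v\in V_0$, the selected variable matches exactly when $(v,t)\in T$.
- For $v\in U$, the $i$-th selected variable matches exactly when $y^i$ is zero at $(v,t)$.
- For $v\in V_0\cup U$, all unselected variables match.
- For $v\in V_*$, all variables match if $(v,t)\in T$, and none match otherwise.

In each case, the entire block of $v$ matches under $\alpha_t$ if and only if $(v,t)\in T$.

First, $\alpha_t$ satisfies any clause downloaded at step $t$. The guards satisfy the two unit clauses and all clauses of other patterns. Clause (2) for pattern $j$ holds because $(z,t)\notin T$. For a clause (1) with vertex $v$, either the block of some predecessor fails to match, or rule (a) gives $(v,t)\in R\subseteq T$.

Second, for $0<\tau<L$, every monomial $m$ of $M_\tau$ has the same value under $\alpha_\tau$ and $\alpha_{\tau+1}$. Only the selected variables can change. The product of the selected Fourier variables in $m$ is unchanged, because $\sigma(y^i)=0$ for each $i$. For the selected Boolean variables there are two cases.

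- If $m$ contains the selected variable of a vertex in $B_\tau$, then $m$ is 0 under both assignments.
- Otherwise, since rule (b) does not apply, none of the selected Boolean variables in $m$ matches at either time. They all have field value 1 under both assignments.

We now show by induction that $\alpha_t$ satisfies $M_t$. The assignment $\alpha_t$ satisfies $M_{t-1}$: this is trivial for $t=1$, and otherwise follows from the induction hypothesis and the second observation. The first observation and soundness complete the step. This contradicts $1\in M_L$. ∎

## 5 Space Separations

The separations follow by applying the preceding bounds to the graphs $G_n$ of Section 2.2.

**Theorem 2.** *There are 11-CNF formulas with $O(n)$ clauses such that:*

1. *they have resolution refutations of length $O(n)$ and space at most 4, and PCR refutations of space $O(1)$;*
2. *over every field and under every uniform encoding, their minimum PC space is $\Theta(n/\log n)$.*

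*Proof.* Take $\mathcal F(G_n,4)$, and apply Lemma 1, Lemma 2 and Theorem 1. ∎

**Theorem 3.** *There are CNF formulas of width $O(\log\log n)$, with $O(n\log n\log\log n)$ clauses, that have resolution refutations of space at most 4 but require PC space $\Omega(n/\log n)$ over every field and under every encoding.*

*Proof.* Let $k\ge4$ be least with $2^k\ge32|V(G_n)|/\mathrm{BW}(G_n)$, so that $2^k=O(\log n)$. Take $\mathcal F(G_n,k)$. Lemma 1 gives the upper bound. Theorem 1 gives $66s+1\ge\mathrm{BW}(G_n)/2$. ∎

Each clause in Theorem 3 expands into only polylogarithmically many monomials, so the cost of storing an axiom does not account for the bound.

Theorem 2 shows that the Fourier basis can need far more space than PCR. Known formulas give a gap in the opposite direction.

**Corollary 1.** *Over any field of characteristic other than 2, PCR and PC in the Fourier encoding are incomparable in space. For each of the two systems there are bounded-width formulas with $O(n)$ clauses that it refutes in constant space, and on which the other needs space $\Omega(n/\log n)$.*

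*Proof.* One direction is Theorem 2. For the other, take unsatisfiable Tseitin formulas on bounded-degree expanders with $n$ vertices in which every edge is doubled. These require PCR space $\Omega(n)$ over every field [12].

In the Fourier encoding, the constraint of each vertex is a binomial $m_v\pm1$ on $O(1)$ variables, and is derivable from its clauses in constant space. Keep one binomial that records the product of the constraints processed so far. A new constraint is multiplied into it one variable at a time, and squares are removed with the axioms $X^2-1$. This takes constant space. Every variable occurs in two constraints and the total charge is odd, so the final polynomial is the nonzero constant 2. ∎

## 6 Conclusions & Research Directions

Dual variables were introduced so that polynomial calculus could match resolution in size and space. This paper shows that without them the space needed for a bounded-width formula can grow from a constant to $\Theta(n/\log n)$, within a logarithmic factor of the general linear upper bound [13]. The loss occurs in both Boolean encodings and in the Fourier encoding, even though negation costs nothing in the latter.

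Three questions remain. The first is whether the gap can be made linear, which by Lemma 2 would require different formulas. The second is whether Theorem 3 holds for constant width. The third concerns other pairs of field values, such as 1 and a cube root of unity. The proof of Lemma 5 produces vectors over the field in which the stored linear forms take values, and these correspond directly to Boolean assignments only over $\mathbb F_2$.
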